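\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introcorollary*}{Corollary}
\theoremstyle{definition}
\newtheorem*{introdefinition*}{Definition}
\newtheorem*{introremark*}{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Verbal width in analytic groups over pro-$p$ domains}
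\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jaikin-Zapirain proved that every word has finite width in every compact $p$-adic analytic group. We determine what remains of this theorem when $\Z_p$ is replaced by a pro-$p$ domain $R$ that is not finite over $\Z_p$, such as $\F_p[[t]]$ or $\Z_p[[t]]$. With the obvious exceptions, every word has infinite width in some compact $R$-analytic group. In particular, the derived subgroup of an $R$-standard group need not be closed. In a finitely generated compact $R$-analytic group, however, every word has finite width, whatever the characteristic and the Krull dimension of $R$. To prove this, we show that every quotient of such a group that satisfies a law is $p$-adic analytic.
\end{abstract}

\maketitle

\section{Introduction}

A word has \emph{finite width} in a group if every product of its values and their inverses can be rewritten as such a product of bounded length. In a profinite group, this happens precisely when the values generate a closed subgroup. We study this property for groups that are analytic over a complete local ring. Over $\Z_p$, it holds for all words \cite{Jaikin}. We begin with a small group in which it fails.

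\subsection{A group of $4\times4$ matrices}\label{sec:example}
Consider the two additive power series
\[
A(x)=\sum_{r\geqslant1}x^{p^{r^2}},\qquad \omega(y)=\sum_{k\geqslant0}(ty^p)^{p^k}
\]
over $\F_p[[t]]$. The matrices
\[
\begin{pmatrix}1&0&x&z_0\\0&1&A(x)&z_1\\0&0&1&\omega(y)\\0&0&0&1\end{pmatrix},\qquad x,y,z_0,z_1\in t\F_p[[t]],
\]
form a compact four-dimensional Lie group over $\F_p(\!(t)\!)$, nilpotent of class two. We will see that its derived subgroup is not closed. The functional equation $\omega=ty^p+\omega^p$ makes the coefficient of $t^j$ in $x^{p^l}\omega$ reappear as the coefficient of $t^{pj}$ in $x^{p^{l+1}}\omega$. Because of the long gaps in $A$, all of these coefficients can be read off separately from the pair $(x\omega,A(x)\omega)$. Too many of them are independent for a bounded number of commutators to suffice.

\subsection{What is an analytic group over a pro-$p$ domain?}
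A \emph{pro-$p$ ring} is a complete Noetherian commutative local ring $(R,\fm)$ whose residue field is finite of characteristic $p$. It is a \emph{pro-$p$ domain} if it is an infinite integral domain.

\begin{introdefinition*}
An \emph{$R$-standard group} is a set $\fa^d=\fa\times\dots\times\fa$, where $\fa$ is a positive power of $\fm$, with multiplication given by a $d$-dimensional formal group law with coefficients in $R$.
\end{introdefinition*}

Standard groups are pro-$p$ groups. An \emph{$R$-analytic group} over a pro-$p$ domain $R$ is an analytic manifold over $R$ with analytic group operations; see \cite[Ch.~13]{DDMS} and \cite{JK}. All we need from the general theory is that standard groups are analytic, and that every $R$-analytic group has an open $R$-standard subgroup \cite[Thm.~13.20]{DDMS}. For $R=\Z_p$ one obtains the $p$-adic analytic groups, and for $R=\F_q[[t]]$ the Lie groups over local fields of positive characteristic.

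Throughout, generation of profinite groups is meant topologically, and their quotients are taken by closed normal subgroups.

\subsection{Words, width, and closed subgroups}
Let $w$ be an element of a free group $F$ of finite rank. The \emph{verbal subgroup} $w(\Gamma)$ of a group $\Gamma$ is the abstract subgroup generated by the values of $w$. The \emph{width} of $w$ in $\Gamma$ is the least $r$ such that each element of $w(\Gamma)$ is a product of at most $r$ values of $w^{\pm1}$. If $\Gamma$ is profinite, then the width is finite if and only if $w(\Gamma)$ is closed (see \cite[\S4]{Nikolov}). A group is \emph{verbally elliptic} if all words have finite width in it, and it \emph{satisfies a law} if $w(\Gamma)=1$ for some $w\neq1$.

Accounts of the subject are given in \cite{Segal,Nikolov,BM}. For pro-$p$ groups, the width is known to be:
\begin{itemize}
\item[$-$] \emph{finite for the commutator word} in every finitely generated pro-$p$ group, by Serre (see \cite[Prop.~1.19]{DDMS});
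\item[$-$] \emph{infinite for $[[x_1,x_2],[x_3,x_4]]$} in some finitely generated pro-$p$ group, by Roman'kov \cite{Romankov};
\item[$-$] \emph{finite in all finitely generated pro-$p$ groups} exactly when $w=1$ or $w\notin F''(F')^p$, by Jaikin-Zapirain \cite{Jaikin};
\item[$-$] \emph{finite for all words} in compact $p$-adic analytic groups, again by Jaikin-Zapirain \cite{Jaikin}, and in the Nottingham group, by Klopsch (see \cite{BM}).
\end{itemize}
The last item raises the problem of whether compact $R$-analytic groups are verbally elliptic for other pro-$p$ domains $R$. As far as we know, this has remained open, both with and without the assumption of finite generation. The closest earlier result is due to Zozaya \cite{Zozaya}, who extended one ingredient of the $p$-adic proof to all $R$: a word with finitely many values in a compact $R$-analytic group has a finite verbal subgroup.

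\subsection{Main results}
We solve both versions of the problem. Recall that $w\in F'F^p$ means that all exponent sums of $w$ are divisible by $p$.

\begin{introtheorem}\label{thm:infinite}
Let $R$ be a pro-$p$ domain that is not finitely generated as a $\Z_p$-module.
\begin{enumerate}[\textup{(}i\textup{)}]
\item A word $w$ has finite width in every compact $R$-analytic group if and only if $w=1$ or $w\notin F'F^p$.
\item There is a six-dimensional $R$-standard group, nilpotent of class two, whose derived subgroup is not closed.
\end{enumerate}
\end{introtheorem}

\noindent The theorem includes rings of characteristic zero, such as $\Z_p[[t]]$. If $R$ is finite over $\Z_p$, then $R$-analytic groups are $p$-adic analytic. Together with \cite{Jaikin}, we therefore get the following.

\begin{introcorollary*}
All compact analytic groups over a pro-$p$ domain $R$ are verbally elliptic if and only if $R$ is finitely generated as a $\Z_p$-module.
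\end{introcorollary*}

Compact $p$-adic analytic groups are automatically finitely generated. Once this is made a hypothesis, the $p$-adic theorem holds over every $R$.

\begin{introtheorem}\label{thm:finite}
Let $R$ be any pro-$p$ domain. Every finitely generated compact $R$-analytic group is verbally elliptic.
\end{introtheorem}

\noindent We deduce this from a structural statement.

\begin{introtheorem}\label{thm:law}
Let $Q$ be a quotient of a finitely generated compact $R$-analytic group. If $Q$ satisfies a law, then $Q$ is $p$-adic analytic. If in addition $R$ has characteristic $p$, then $Q$ is virtually nilpotent.
\end{introtheorem}

\begin{introremark*}
Jaikin-Zapirain and Klopsch \cite{JK} showed that a finitely generated $R$-analytic pro-$p$ group which itself satisfies a law is $p$-adic analytic. In Theorem \ref{thm:law}, the kernel is an arbitrary closed normal subgroup, so $Q$ comes with no analytic structure.
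\end{introremark*}

\begin{introremark*}
Theorems \ref{thm:finite} and \ref{thm:law} assume neither that the group is linear nor that its Lie algebra is perfect. A product of commutator maps may thus have a differential that is nowhere surjective. We make up for the missing directions with centralisers, modulo the centre, of large $p$-th powers.
\end{introremark*}

\noindent Two questions are left untouched by our arguments.
\begin{itemize}
\item[$-$] The series $A$ is transcendental. Is $\mathbf G(\F_q[[t]])$ verbally elliptic for every affine group scheme $\mathbf G$ of finite type over $\F_q[[t]]$?
\item[$-$] For a general word, our example is a finite extension of a standard group. Which words have finite width in all $R$-standard groups?
\end{itemize}

Section \ref{sec:gen} collects the tools. Theorem \ref{thm:infinite} is proved in Section \ref{sec:infinite}, and Theorems \ref{thm:finite} and \ref{thm:law} in Section \ref{sec:finite}. These two sections can be read independently.

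\section{Generalities}\label{sec:gen}

\subsection*{Congruence subgroups}
We write $[x,y]=x^{-1}y^{-1}xy$. For closed subgroups, $[G,H]$ denotes the \emph{closed} commutator subgroup, and $[G,H,H]=[[G,H],H]$.

Let $G=\fa^d$ be a standard group over a pro-$p$ ring $R$. We write the group law multiplicatively, also for tuples of power series; the identity is the tuple $0$. For an ideal $J$, the set $G_J:=(\fa\cap J)^d$ is a closed normal subgroup. If $J\neq R$, then $G/G_J$ is an $R/J$-standard group. The series $XY-(X+Y)$ and $[X,Y]$ vanish when $X=0$ or $Y=0$. Hence, for $x,y\in G_J$ and $n\in\Z$,
\begin{equation}\label{eq:cong}
xy\equiv x+y,\qquad x^n\equiv nx,\qquad [x,y]\equiv0\pmod{J^2}.
\end{equation}
For $g\in G$, the series $gXg^{-1}\in R[[X]]^d$ has no constant term. Its linear part is denoted by $\Ad(g)\in\GL_d(R)$. The entries of $\Ad(g)$ are power series over $R$ in the coordinates of $g$, and
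\begin{equation}\label{eq:ad}
gxg^{-1}\equiv\Ad(g)x\pmod{J^2}\qquad\text{for }x\in G_J.
\end{equation}

\subsection*{Two lemmas on pro-$p$ domains}

\begin{lemma}\label{lem:curve}
Let $R$ be a pro-$p$ domain of characteristic $p$ and let $0\neq b\in R$. There is a local homomorphism $R\to\F_q[[s]]$, for some power $q$ of $p$, that does not kill $b$ and maps every open ideal onto an open subgroup.
\end{lemma}

\begin{proof}
We may assume that $b\in\fm$. Let $\fp$ be maximal among the primes not containing $b$. Then $(R/\fp)[1/b]$ is a field and $\fp\neq\fm$, so the Noetherian domain $R/\fp$ has dimension one. As it is complete, its normalisation is finite over it, and is isomorphic to some $\F_q[[s]]$. The conductor is nonzero, so every nonzero ideal of $R/\fp$ contains a nonzero ideal of $\F_q[[s]]$.
\end{proof}

The second lemma is the usual implicit function theorem with denominators.

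\begin{lemma}\label{lem:implicit}
Let $R$ be a domain and let $\Psi\in R[[X_1,\dots,X_n]]^m$ satisfy $\Psi(0)=0$. Suppose that the linear part of $\Psi$ is surjective over the field of fractions. Then there are $0\neq f\in R$ and $\sigma\in R[[Z_1,\dots,Z_m]]^n$ with $\sigma(0)=0$ and $\Psi(\sigma(Z))=f^2Z$.
\end{lemma}

\begin{proof}
Let $D$ be the linear part. Choose a matrix $B$ over $R$ such that $DB$ is a nonzero scalar $f$. Then $\Psi(fBZ)=f^2\Theta(Z)$, where $\Theta$ has coefficients in $R$ and linear part $Z$. So $\Theta$ has a compositional inverse over $R$, and we take $\sigma=fB\Theta^{-1}$.
\end{proof}

\subsection*{Results from group theory}
We will use the following published results.
\begin{enumerate}[\textup{(G}1\textup{)}]
\item\label{g:serre} Let $H$ be a pro-$p$ group generated by $y_1,\dots,y_r$. Its subgroups of finite index are open and finitely generated. Every element of $[H,H]$ has the form $[g_1,y_1]\cdots[g_r,y_r]$ with $g_i\in H$ (Serre; see \cite[Ch.~1]{DDMS}).
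\item\label{g:rank} A pro-$p$ group $H$ has \emph{finite rank} if its closed subgroups have a bounded number of generators. This property is closed under extensions, and is equivalent to being $p$-adic analytic. A finitely generated $H$ has finite rank if it is virtually nilpotent. The same holds if it is powerful, and in particular if $[H,H]$ lies in the closed subgroup generated by the $p^2$-th powers \cite[Ch.~3 and 8]{DDMS}.
\item\label{g:zel} A finitely generated pro-$p$ group of finite exponent is finite (Zelmanov \cite{Zel1,Zel2}).
\item\label{g:plat} A linear group over an algebraically closed field that satisfies a law has a triangularisable subgroup of finite index (Platonov and Lie--Kolchin--Mal'cev; see \cite[Ch.~3 and 10]{Wehrfritz}).
\item\label{g:jaikin} Compact $p$-adic analytic groups are verbally elliptic \cite{Jaikin}.
\end{enumerate}

\section{Proof of Theorem \ref{thm:infinite}}\label{sec:infinite}

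\subsection*{Preliminary results on a bi-additive map}

\begin{notation}\label{not:beta}
Let $\OO=\F_q[[s]]$ and let $e\geqslant1$ be an integer coprime to $p$. For $x,y\in s\OO$, put
\[
A(x)=\sum_{r\geqslant1}x^{p^{r^2}},\qquad \omega(y)=\sum_{k\geqslant0}(s^ey^p)^{p^k},
\]
and
\[
\alpha(x)=\begin{pmatrix}x\\A(x)\end{pmatrix},\qquad \beta(x,y)=\alpha(x)\,\omega(y)\in\OO^2.
\]
The maps $\alpha$ and $\omega$ are $\F_p$-linear, so $\beta$ is $\F_p$-bilinear. For $j\geqslant1$, let $\tau_j\colon\OO\to\F_p$ send $\sum a_is^i$ to $\Tr_{\F_q/\F_p}(a_j)$. For $l\geqslant0$, define the bilinear form
\[
b_{j,l}(x,y)=\tau_j\bigl(x^{p^l}\omega(y)\bigr).
\]
\end{notation}

\begin{lemma}\label{lem:forms}
Let $j\geqslant1$ and $l\geqslant0$.
\begin{enumerate}[\textup{(}i\textup{)}]
\item We have $b_{pj,l+1}=b_{j,l}$.
\item There is a homomorphism $\chi_{j,l}\colon\OO^2\to\F_p$ with $\chi_{j,l}\circ\beta=b_{j,l}$.
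\end{enumerate}
\end{lemma}

\begin{proof}
(i) The Cartier operator $C(\sum a_is^i)=\sum a_{pi}^{1/p}s^i$ is additive, and satisfies $C(u^pv)=uC(v)$ and $\tau_{pj}=\tau_j\circ C$. Since $\omega(y)=s^ey^p+\omega(y)^p$ and $C(s^e)=0$, we have $C(\omega(y))=\omega(y)$. Thus $C(x^{p^{l+1}}\omega(y))=x^{p^l}\omega(y)$, and we apply $\tau_j$.

(ii) Choose $r$ with $2r-1\geqslant l$ and $p^{2r+1}>j$. Put $M=r^2-l$, so that $M\geqslant(r-1)^2$. We have
\[
\tau_{p^Mj}\bigl(A(x)\omega(y)\bigr)=\sum_{i\geqslant1}b_{p^Mj,\,i^2}(x,y),
\]
and we simplify each term using (i). For $i<r$, the form is $b_{p^{M-i^2}j,\,0}$. For $i=r$, it is $b_{j,l}$. For $i>r$, it is $b_{j,\,i^2-M}$, which is zero because $x\in s\OO$ and $p^{i^2-M}>j$. So we may take
\[
\chi_{j,l}(z_0,z_1)=\tau_{p^Mj}(z_1)-\sum_{1\leqslant i<r}\tau_{p^{M-i^2}j}(z_0).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:indep}
Let $a,L\geqslant1$ and $n\geqslant4ap^L$. The $Ln$ forms
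\[
b_{e+pu,\,l}\qquad(2n\leqslant u<3n,\quad1\leqslant l\leqslant L)
\]
are linearly independent over $\F_p$ as functions on $s^a\OO\times s^a\OO$.
\end{lemma}

\begin{proof}
Fix $\lambda\in\F_q$ of trace $1$. For $i,h\geqslant a$, we have
\[
(s^i)^{p^l}\omega(\lambda s^h)=\sum_{k\geqslant0}\lambda^{p^{k+1}}s^{\,p^li+p^k(e+ph)}.
\]
If $l\geqslant1$, then only the exponent with $k=0$ is coprime to $p$. Therefore
\begin{equation}\label{eq:eval}
b_{e+pu,\,l}(s^i,\lambda s^h)=\begin{cases}1&\text{if }u=p^{l-1}i+h;\\0&\text{otherwise.}\end{cases}
\end{equation}
Suppose that there is a nontrivial linear relation. Among the pairs $(u,l)$ that occur in it, choose one with $l$ minimal. Write $u=p^{l-1}i+h$ with $a\leqslant h<a+p^{l-1}$. Then $h\leqslant n/2$, so $p^{l-1}i\geqslant3n/2$, and in particular $i\geqslant a$. For every $l'>l$ we get $p^{l'-1}i+h\geqslant3n$. By \eqref{eq:eval}, exactly one term of the relation is nonzero at $(s^i,\lambda s^h)$, a contradiction.
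\end{proof}

We now compare the number of values of $\beta$ with the size of the group that they generate. Such counting is the customary way to bound widths from below; see \cite{Romankov,Segal}.

\begin{proposition}\label{prop:sums}
Let $\Lambda$ be an open additive subgroup of $s\OO$, and let $B=\beta(\Lambda\times\Lambda)$. There is no $r$ such that every element of the additive group generated by $B$ is a sum of $r$ elements of $B$.
\end{proposition}

\begin{proof}
Suppose that such an $r$ exists. Choose $a$ with $s^a\OO\subseteq\Lambda$, and let $L$ and $n$ be as in Lemma \ref{lem:indep}. The homomorphisms $\chi_{e+pu,l}$, for the pairs $(u,l)$ in that lemma, combine to a homomorphism $\chi\colon\OO^2\to\F_p^{Ln}$. By Lemmas \ref{lem:forms} and \ref{lem:indep}, the set $\chi(B)$ spans $\F_p^{Ln}$.

The value $b_{j,l}(x,y)$ depends only on $x$ and $y$ modulo $s^{j+1}$. Hence $\chi(B)$ has at most $q^{2(e+3pn)}$ elements, and so
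\[
p^{Ln}\leqslant q^{2r(e+3pn)}.
\]
Letting $n\to\infty$ gives $p^L\leqslant q^{6pr}$. This is false for large $L$.
\end{proof}

\subsection*{Unitriangular groups}
Let $R$ be as in Theorem \ref{thm:infinite}. If $R/pR$ were finite, then $R$ would be finite over $\Z_p$ by completeness. So $R/pR$ has positive dimension, and some quotient of $R$ is a pro-$p$ domain of characteristic $p$. Lemma \ref{lem:curve} provides a local homomorphism $R\to\OO$, $x\mapsto\bar x$, under which the image $\Lambda$ of $\fm$ is open in $s\OO$. Choose $e$ coprime to $p$ and $t\in\fm$ with $\bar t=s^e$, and use this $e$ in Notation \ref{not:beta}. The set $\Lambda$ is stable under multiplication and under $A$ and $\omega$.

For $c\geqslant2$, let $U_c$ be the finite group of upper unitriangular matrices of size $c-1$ over $\F_p$. Let $\Delta_c$ be the set of matrices
\[
\begin{pmatrix}1_2&\alpha(x)&z\\0&1&\omega(y)\\0&0&u\end{pmatrix}.
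\]
Here $x\in\Lambda$, $y$ is a row vector in $\Lambda^{c-1}$ to which $\omega$ is applied entrywise, $z$ is a $2\times(c-1)$ matrix over $\Lambda$, and $u\in U_c$. Since $\alpha$ and $\omega$ are $\F_p$-linear, $\Delta_c$ is a group.

\begin{proposition}\label{prop:width}
If $1\neq w\in F'F^p$, then $w$ has infinite width in $\Delta_c$ for some $c\geqslant2$. For $w=[x_1,x_2]$, one may take $c=2$.
\end{proposition}

\begin{proof}
Let $x_1,\dots,x_m$ be a basis of $F$. The Magnus map $x_i\mapsto1+X_i$ embeds $F$ in the units of the ring of noncommutative power series over $\F_p$. So $w$ maps to
\[
1+P+(\text{terms of degree}>c),
\]
where $P\neq0$ is homogeneous of some degree $c$. The coefficients of the linear terms are the exponent sums of $w$, and so $c\geqslant2$. For the commutator word, $c=2$.

Divide the matrices in $\Delta_c$ into blocks, with $c+1$ diagonal blocks of sizes $2,1,\dots,1$. The $c$ blocks immediately above the diagonal are $\alpha(x)$, $\omega(y_1)$, and $c-2$ elements of $\F_p$. A product of $c+1$ matrices of the form $g-1$ is zero, so
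\[
w(g_1,\dots,g_m)=1+P(g_1-1,\dots,g_m-1).
\]
A product of $c$ such matrices vanishes outside the upper right block. That block is a product of blocks immediately above the diagonal, and hence lies in $B=\beta(\Lambda\times\Lambda)$. Identify the matrices that differ from $1$ only in the upper right block with the additive group $\Lambda^2$. Since $\F_pB=B$, every value of $w^{\pm1}$ is a sum of $m^c$ elements of $B$.

Conversely, let $x,y\in\Lambda$, and let $X_{i_1}\cdots X_{i_c}$ occur in $P$ with coefficient $\gamma\neq0$. Consider the list
\[
\alpha(\gamma^{-1}x),\ \omega(y),\ 1,\ \dots,\ 1
\]
of length $c$. Define $g_i$ by taking its $k$-th block immediately above the diagonal to be the $k$-th entry of the list whenever $i_k=i$, and all its other off-diagonal blocks to be zero. Only the chosen monomial contributes to $w(g_1,\dots,g_m)$, which therefore equals $\beta(x,y)$. Thus $w(\Delta_c)$ is the group generated by $B$, and Proposition \ref{prop:sums} applies.
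\end{proof}

\subsection*{Lifting to $R$}
In characteristic zero, the series $A$ and $\omega$ are only additive modulo $p$. We correct this with extra coordinates. The construction is an explicit N\'eron blow-up (cf.~\cite{WW}).

\begin{proposition}\label{prop:lift}
Each $\Delta_c$ is a quotient of a compact $R$-analytic group. The group $\Delta_2$ is a quotient of a six-dimensional $R$-standard group of class two.
\end{proposition}

\begin{proof}
Over the polynomial ring $\Z[T]$, put
\[
\phi_1(X)=\sum_{r\geqslant1}X^{p^{r^2}},\qquad\phi_2(X)=\sum_{k\geqslant0}(TX^p)^{p^k}.
\]
The series $D_i(X,X')=\bigl(\phi_i(X)+\phi_i(X')-\phi_i(X+X')\bigr)/p$ has coefficients in $\Z[T]$. It is a symmetric $2$-cocycle with $D_i(X,0)=0$. After substituting $t$ for $T$, the rule
\[
(x,\xi)(x',\xi')=\bigl(x+x',\ \xi+\xi'+D_i(x,x')\bigr)
\]
is a commutative formal group law over $R$. Let $E_i$ be the corresponding standard group on $\fm\times\fm$. Both $x$ and $\phi_i(x)+p\xi$ are homomorphisms from this formal group to the additive one.

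Let $\Omega$ be a $U_c$-stable set of row vectors that spans $\F_p^{c-1}$. Let $S$ consist of the tuples
\[
\bigl((x,\xi),\ (y_v,\eta_v)_{v\in\Omega},\ (z_v)_{v\in\Omega}\bigr)\in E_1\times E_2^{\Omega}\times(\fm\times\fm)^{\Omega}.
\]
We multiply two tuples using the group laws of $E_1$ and $E_2$, and let the $z_v$-coordinate of the product be
\[
z_v+z_v'+\begin{pmatrix}x\\\phi_1(x)+p\xi\end{pmatrix}\bigl(\phi_2(y'_v)+p\eta'_v\bigr).
\]
The last term is bi-additive. Hence this is a formal group law over $R$, and $S$ is an $R$-standard group of dimension $2+4|\Omega|$ and class two. The group $U_c$ acts on $S$ by permuting the indices $v$. These automorphisms are analytic, so $S\rtimes U_c$ is a compact $R$-analytic group.

Map a tuple in $S$ to the matrix in $\Delta_c$ with parameters
\[
\bar x,\qquad y=\sum_{v\in\Omega}\bar y_v\,v,\qquad z=\sum_{v\in\Omega}\bar z_v\,v,\qquad u=1.
\]
We have $\bar p=0$ and $\omega(y)=\sum_v\omega(\bar y_v)v$, so this is a homomorphism. Its image is the subgroup defined by $u=1$, because $\Omega$ spans $\F_p^{c-1}$. Conjugation by $u\in U_c$ acts on that subgroup by $(x,y,z)\mapsto(x,yu,zu)$, which corresponds to the permutation $v\mapsto vu$. We obtain a surjection $S\rtimes U_c\to\Delta_c$. For $c=2$, the group $U_c$ is trivial and we take $\Omega=\{1\}$.
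\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Finite width passes to quotients. Hence Propositions \ref{prop:width} and \ref{prop:lift} prove (ii) and the ``only if'' part of (i).

For the converse, the case $w=1$ is trivial. Suppose that $w$ has an exponent sum $n$ coprime to $p$. Then all $n$-th powers are values of $w$. A compact $R$-analytic group has an open normal pro-$p$ subgroup, and every element of this subgroup is an $n$-th power. The quotient is finite, so $w$ has finite width.
\end{proof}

The group in \S\ref{sec:example} is $\Delta_2$ for $R=\OO=\F_p[[t]]$ and $e=1$.

\section{Proofs of Theorems \ref{thm:finite} and \ref{thm:law}}\label{sec:finite}

\begin{notation}\label{not:domain}
Up to and including Proposition \ref{prop:central}, $R$ is a pro-$p$ domain of characteristic $p$ with field of fractions $K$. Further, $G=\fa^d$ is a finitely generated $R$-standard group, and $N$ is a closed normal subgroup such that $G/N$ satisfies a law. We put
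\[
V=K^d,\qquad V_N=\sum_{y\in N}(\Ad(y)-1)V.
\]
The subspace $V_N$ is stable under $G$. We let $H_0$ be the kernel of the action of $G$ on $V/V_N$.
\end{notation}

\subsection*{Preliminary results on the adjoint representation}
In characteristic $p$, taking a $p$-th power at least doubles the valuation (cf.~\cite{LS}). A finitely generated abelian group therefore meets far fewer residue classes than the image of a nonconstant analytic function does. This is the idea of the next two lemmas.

\begin{lemma}\label{lem:values}
Let $\OO=\F_q[[s]]$, let $P\in\OO[[X_1,\dots,X_d]]$ be nonconstant, and let $a\geqslant1$. There is an $\varepsilon>0$ such that, for all large $n$, the series $P$ takes at least $q^{\varepsilon n}$ values modulo $s^n$ on $(s^a\OO)^d$.
\end{lemma}

\begin{proof}
Choose $u\in(s^a\OO)^d$ at which some homogeneous part of $P$ of positive degree does not vanish. The one-variable series $P(uZ)$ is then nonconstant. Write it as $\psi(Z^{p^j})$ with $\psi'\neq0$. The series $\psi'$ has finitely many zeros in $s\OO$, so $\psi'(z_0^{p^j})\neq0$ for some $z_0\in s\OO$. For $z$ and $z'$ in a small ball around $z_0$, the $s$-adic valuation $v$ satisfies
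\[
v\bigl(P(uz)-P(uz')\bigr)=v\bigl(\psi'(z_0^{p^j})\bigr)+p^jv(z-z').
\]
Hence any positive $\varepsilon<p^{-j}$ will do.
\end{proof}

\begin{lemma}\label{lem:open}
The subgroup $H_0$ is open in $G$.
\end{lemma}

\begin{proof}
Let $\theta$ be the representation of $G$ on $V/V_N$. In a fixed basis, the entries of $\theta(g)$ are fixed $K$-linear combinations of the entries of $\Ad(g)$. In particular, $H_0$ is closed. Moreover, each coefficient of the characteristic polynomial of $\theta(g)$ is, up to a nonzero constant factor, of the form $P(g)$ with $P\in R[[X_1,\dots,X_d]]$. We claim that $P$ is constant.

Since $N\subseteq H_0$, the group $\theta(G)$ satisfies a law. By \ref{g:plat} and \ref{g:serre}, there is an open subgroup $H$, with generators $h_1,\dots,h_r$ say, such that $\theta(H)$ is triangularisable over $\overline K$. The continuous function $P$ is then constant on the cosets of $[H,H]$ in $H$. So
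\[
P(H)=\{P(h_1^{a_1}\cdots h_r^{a_r})\mid a_1,\dots,a_r\in\Z_p\}.
\]

Suppose that $P$ is not constant. By Lemma \ref{lem:curve}, there is a homomorphism $R\to\OO=\F_q[[s]]$ under which $P$ remains nonconstant and the image of $H$ contains $(s^a\OO)^d$ for some $a$. By \eqref{eq:cong} and induction on $k$, the image of $h_i^{p^k}$ is zero modulo $s^{2^k}$. Hence the image of $P(H)$ meets at most $p^{kr}$ classes modulo $s^{2^k}$. For large $k$, this contradicts Lemma \ref{lem:values}, and the claim follows.

Thus every $\theta(g)$ has the same characteristic polynomial as the identity, that is, it is unipotent. Since $K$ has characteristic $p$, the group $G/H_0$ has finite exponent. It is finite by \ref{g:zel}.
\end{proof}

\subsection*{Preliminary results on centralisers}
We next use the action of $G$ by conjugation on jets, which is the usual means of showing that a standard group is linear modulo its centre (cf.~\cite{CdS}).

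Expand $Y^{-1}XY-X$ as a tuple of power series in $X$. Its coefficients generate an ideal $\mathfrak z$ of the Noetherian ring $R[[Y]]$. Fix $k\geqslant1$ such that $\mathfrak z$ is generated by the coefficients of the monomials of degree at most $k$. The substitution $\varphi(X)\mapsto\varphi(Y^{-1}XY)$ acts on $(X)/(X)^{k+1}$ by a matrix $\rho(Y)\in\GL_n(R[[Y]])$, for some $n$. We have
\[
\rho(0)=1,\qquad\rho(YY')=\rho(Y)\rho(Y').
\]
For $h\in G$, put
\[
E_h(Y)=Y^{-1}hYh^{-1}\in R[[Y]]^d.
\]
This series has no constant term, and its linear part is $\Ad(h)-1$. Since $\mathfrak z$ is closed, we have $Y^{-1}hY\equiv h$ modulo $\mathfrak z$. By the choice of $k$, it follows that
\begin{equation}\label{eq:ideal}
E_h(Y)\equiv0\quad\text{modulo the ideal generated by the entries of }\rho(Y)-1.
\end{equation}
In particular, every $g\in G$ with $\rho(g)=1$ lies in the centre $Z(G)$.

We call $h\in G$ \emph{semisimple} if $\rho(h)$ is diagonalisable over $\overline K$. In that case $\Ad(h)$ is diagonalisable too, being contragredient to the action on $(X)/(X)^2$. If $p^m\geqslant n$, then every $p^m$-th power in $G$ is semisimple, by the Jordan decomposition.

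\begin{lemma}\label{lem:formal}
Let $h\in G$ be semisimple and put $L=\Ad(h)-1$. Let $x\in K[[Z_1,\dots,Z_d]]^d$ have no constant term, and suppose that $L\,E_h(E_h(x))=0$. Then $\rho(E_h(x))=1$.
\end{lemma}

\begin{proof}
Let $\fn$ be the maximal ideal of $K[[Z_1,\dots,Z_d]]$. Put $x_0=x$ and $x_{j+1}=E_h(x_j)$. Let $T$ be the operator $M\mapsto\rho(h)M\rho(h)^{-1}$ on $\mathrm M_n(K)$, extended coefficientwise to power series. Then
\begin{equation}\label{eq:step}
\rho(x_{j+1})=1+\rho(x_j)^{-1}\cdot(T-1)\bigl(\rho(x_j)\bigr),\qquad\rho(x_j)\equiv1\pmod\fn.
\end{equation}
Since $T$ is diagonalisable over $\overline K$, we have $\mathrm M_n(K)=\ker(T-1)\oplus\im(T-1)$, and $T-1$ is invertible on the second summand. Let $b$ be the component of $\rho(x)$ in that summand. By \eqref{eq:step}, it suffices to show that $b=0$. We prove by induction that $b\equiv0\pmod{\fn^i}$ for all $i$. The case $i=1$ is clear.

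Assume the congruence for some $i$. Applying \eqref{eq:step} repeatedly, we get
\begin{equation}\label{eq:iterate}
\rho(x_j)\equiv1+(T-1)^jb\pmod{\fn^{i+1}}\qquad\text{for }j\geqslant1.
\end{equation}
In particular, $\rho(x_1)\equiv1\pmod{\fn^i}$. By \eqref{eq:ideal}, this gives $x_2\equiv0\pmod{\fn^i}$. Therefore
\[
x_3=E_h(x_2)\equiv Lx_2=0\pmod{\fn^{i+1}}.
\]
Now \eqref{eq:iterate} with $j=3$ gives $(T-1)^3b\equiv0$, and hence $b\equiv0$, modulo $\fn^{i+1}$.
\end{proof}

\begin{lemma}\label{lem:decompose}
Let $h\in H_0$ be semisimple. There is a nonzero $f\in R$ such that, for every ideal $I\subseteq\fa$, the element $h$ centralises $G_{f^2I}$ modulo $Z(G)[G_I,N]$.
\end{lemma}

\begin{proof}
Put $L=\Ad(h)-1$. Then $V=\ker L\oplus\im L$, and $\im L\subseteq V_N$ because $h\in H_0$. Choose a surjective linear map $\pi\colon V\to K^{d'}$ with kernel $\ker L$ whose matrix has entries in $R$. Choose $y_1,\dots,y_r\in N$ with $V_N=\sum_i(\Ad(y_i)-1)V$. Consider the tuple of power series
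\[
\Psi(X,U_1,\dots,U_r)=\Bigl(X\,E_{y_1}(U_1)\cdots E_{y_r}(U_r),\ \ \pi E_h(E_h(X))\Bigr)
\]
over $R$. Its linear part is
\[
(X,U_1,\dots,U_r)\mapsto\Bigl(X+\sum_i(\Ad(y_i)-1)U_i,\ \ \pi L^2X\Bigr).
\]
Taking $X\in\ker L$ and using $\ker L+V_N=V$, we see that the image contains $V\oplus0$. Also, $\pi L^2$ is surjective. So the linear part is surjective.

Apply Lemma \ref{lem:implicit} and set the last $d'$ variables equal to zero. We obtain $f\neq0$ and series $x,u_1,\dots,u_r\in R[[Z_1,\dots,Z_d]]^d$ without constant terms such that
\[
f^2Z=x\,E_{y_1}(u_1)\cdots E_{y_r}(u_r)\qquad\text{and}\qquad\pi E_h(E_h(x))=0.
\]
Since $\ker\pi=\ker L$, Lemma \ref{lem:formal} gives $\rho(E_h(x))=1$.

These are identities of power series over $R$, so we may evaluate them at any $z\in I^d$. The elements $x(z)$ and $u_i(z)$ lie in $G_I$, and $E_{y_i}(u_i(z))\in[G_I,N]$. Thus $f^2z$ is congruent to $x(z)$ modulo $[G_I,N]$. Furthermore, $[x(z),h^{-1}]=E_h(x(z))$ lies in the kernel of $\rho$, and so is central. Every element of $G_{f^2I}$ has the form $f^2z$, which proves the lemma.
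\end{proof}

\begin{proposition}\label{prop:central}
There are an open subgroup $H$ of $G$ and a nonzero $f\in R$ such that $[G_{fI},H,H]\subseteq[G_I,N]$ for every ideal $I\subseteq\fa$.
\end{proposition}

\begin{proof}
Choose $m$ with $p^m\geqslant n$, and let $H$ be the closed subgroup generated by the $p^m$-th powers of the elements of $H_0$. By Lemma \ref{lem:open} and \ref{g:zel}, it is open in $G$. Its Frattini quotient is therefore finite, so $H$ is generated by finitely many of these powers, say $h_1,\dots,h_r$. They are semisimple and lie in $H_0$. Let $f_1,\dots,f_r$ be the elements supplied by Lemma \ref{lem:decompose}, and put $f=(f_1\cdots f_r)^2$. Then
\[
[G_{fI},H]\subseteq Z(G)[G_I,N].
\]
Since $[G_I,N]$ is normal in $G$, taking one more commutator with $H$ gives the result.
\end{proof}

\subsection*{Quotients that satisfy a law}
We now allow $R$ to have zero divisors. This makes Noetherian induction possible, and it is also needed for the passage to characteristic zero.

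\begin{proposition}\label{prop:nilpotent}
Let $R$ be a pro-$p$ ring in which $p$ is nilpotent, and let $G=\fa^d$ be a finitely generated $R$-standard group. If a quotient $G/N$ satisfies a law, then it is virtually nilpotent.
\end{proposition}

\begin{proof}
Suppose not. Choose an ideal $I$ maximal such that $G/NG_I$ is not virtually nilpotent, and replace $R$ by $R/I$. Then $R$ is infinite, and $G/NG_J$ is virtually nilpotent for every ideal $J\neq0$. It suffices to find an ideal $J\neq0$ and an open subgroup $H$ with
\begin{equation}\label{eq:goal}
[G_J,H,H]\subseteq N.
\end{equation}
Indeed, after shrinking $H$, some term of its lower central series lies in $NG_J$. By \eqref{eq:goal}, a later term lies in $N$, which is a contradiction.

Choose $0\neq a\in R$ whose annihilator is a prime ideal $\fp$. If $R$ is not reduced, we make this choice inside a nonzero ideal of square zero, so that $a^2=0$. If $\fp=\fm$, then $J=aR$ is finite, and \eqref{eq:goal} holds with $H$ the centraliser of the finite normal subgroup $G_J$.

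So assume that $\fp\neq\fm$. After multiplying $a$ by an element of $\fa$ outside $\fp$, we have $a\in\fa$. Let a bar denote reduction modulo $\fp$. Then $\bar R$, $\bar G$ and $\bar N$ are as in Notation \ref{not:domain}. There are two cases.

\emph{The ring $R$ is not reduced.} By \eqref{eq:cong} and \eqref{eq:ad}, multiplication by $a$ identifies the additive group $\bar R^d$, with the adjoint action of $G$, with $G_{aR}$. Under this identification, $N$ contains the $\bar R$-module
\[
M=\sum_{y\in\bar N}(\Ad(y)-1)\bar R^d.
\]
The module $M$ spans $V_{\bar N}$, and $V_{\bar N}\cap\bar R^d$ is finitely generated. So there is an $f\in R$ outside $\fp$ with $\bar f(V_{\bar N}\cap\bar R^d)\subseteq M$. Let $H$ be the preimage in $G$ of the open subgroup of $\bar G$ from Lemma \ref{lem:open}. For $h\in H$ we have $(\Ad(\bar h)-1)\bar f\bar R^d\subseteq M$. Hence $[G_J,H]\subseteq N$ for $J=faR\neq0$.

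\emph{The ring $R$ is reduced.} Then $a\notin\fp$. It follows that $aR\cap\fp=0$, so reduction modulo $\fp$ is injective on $G_{aR}$. Apply Proposition \ref{prop:central} to $\bar G$ and the ideal $\bar a\bar R$. Let $H\subseteq G$ be the preimage of the resulting subgroup, and let $f\in R$ lift the resulting element. Put $J=faR\neq0$. The inclusion
\[
[G_J,H,H]\subseteq[G_{aR},N]
\]
holds after reduction modulo $\fp$. Both sides lie in $G_{aR}$, so it holds in $G$. The right hand side is contained in $N$, which proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law}]
Passing to an open subgroup, we may assume that $Q=G/N$, where $G=\fa^d$ is a finitely generated standard group. If $R$ has characteristic $p$, the theorem follows from Proposition \ref{prop:nilpotent} and \ref{g:rank}.

In characteristic zero, choose $a\geqslant3$ with $p^a\in\fa$, and put $P_i=G_{p^iR}$ for $i\geqslant a$. By \eqref{eq:cong}, we have
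\[
x^{p^2}\equiv p^2x\pmod{p^{i+3}R}\qquad\text{for }x\in P_i.
\]
So the $p^2$-th powers of the elements of $P_i$ lie in $P_{i+2}$ and cover $P_{i+2}/P_{i+3}$. It follows that $P_{a+2}$ is the closed subgroup generated by the $p^2$-th powers in $P_a$. In particular, it lies in the Frattini subgroup of $P_a$. Again by \eqref{eq:cong}, we have $[P_a,P_a]\subseteq P_{a+2}$.

Apply Proposition \ref{prop:nilpotent} over the ring $R/p^{a+2}R$. It shows that $G/NP_{a+2}$ is virtually nilpotent, and hence of finite rank. Its subgroup $NP_a/NP_{a+2}$ is thus finitely generated, and so $NP_a/N$ is finitely generated too. By \ref{g:rank}, the group $NP_a/N$ has finite rank. So does $G/NP_a$, being a quotient of $G/NP_{a+2}$. Therefore $G/N$ has finite rank, and is $p$-adic analytic.
\end{proof}

\subsection*{Finite width}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $\Gamma$ be a finitely generated compact $R$-analytic group and let $w\neq1$. Choose an open normal pro-$p$ subgroup $G$ of $\Gamma$, of index $n$ say. Let $W$ be the intersection of $G$ with the closure of $w(\Gamma)$. Then $W$ is a closed normal pro-$p$ subgroup of $\Gamma$, and $W\cap w(\Gamma)$ is dense in it.

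All values of $w^n$ lie in $W$. So $Q=\Gamma/[W,W]$ satisfies the law
\[
\bigl[w(x_1,\dots,x_m)^n,\ w(x_1',\dots,x_m')^n\bigr],
\]
which is nontrivial because the two sets of variables are disjoint. By Theorem \ref{thm:law}, the group $Q$ is $p$-adic analytic. Its closed subgroup $W/[W,W]$ is thus finitely generated, and hence so is $W$.

The Frattini subgroup of $W$ is now open, so we can choose generators $y_1,\dots,y_r$ of $W$ inside $w(\Gamma)$. Choose $\ell$ such that each $y_i$ is a product of at most $\ell$ values of $w^{\pm1}$. The set of values is stable under conjugation, so each $[g,y_i]$ is a product of at most $2\ell$ of them. By \ref{g:serre}, every element of $[W,W]$ is a product of at most $2r\ell$ values of $w^{\pm1}$.

Finally, $w$ has some finite width $\ell'$ in $Q$ by \ref{g:jaikin}. Its width in $\Gamma$ is then at most $\ell'+2r\ell$.
\end{proof}

\end{document}
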